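\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}
\title{A uniform agent bound for tangled cakes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tangle is a connected space assembled from finitely many copies of $[0,1]$. Igarashi and Zwicker proved that six \emph{stringable} tangles guarantee connected envy-free allocations for every number of agents, while each of the others has a finite \emph{agent bound}. Their estimate for this bound can be arbitrarily large, and they conjectured that a cutset parameter gives its exact value.

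We show that the agent bound is never more than five. This is best possible for agents who share a common measure, as the tangle $K_{3,3}$ shows. For arbitrary monotone continuous valuations it is within one of best possible, because $K_4$ guarantees envy-free allocations for four agents. The conjecture is false for every number $n\ge 3$ of agents; for three agents $K_5$ is a counterexample.

Our positive results for monotone valuations come from a mod $2$ chain complex that records the ways of cutting a tangle. We use it to show that a tangle of maximum degree three guarantees envy-free allocations for three agents if and only if it has at most one bridge.
\end{abstract}

\section{Introduction: How Many Agents Can Share a Tangle?}\label{Intro}

The interval $[0,1]$ can be divided among any number of agents so that each share is connected and nobody is envious (Stromquist \cite{Stromquist}, Su \cite{Su}). Igarashi and Zwicker \cite{IZ} asked what becomes of this theorem when the cake is a \emph{tangle}, that is, a finite connected multigraph regarded as a topological space. Points of degree other than two are \emph{singular}. They are the vertices of the tangle, and its edges are the open intervals between them. We name tangles after their graphs, give each edge length one, and write $\lambda$ for length.

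A \emph{monotone continuous valuation} $\nu$ assigns a non-negative number to each connected subset, with $\nu(\emptyset)=0$ and $\nu(X)\le\nu(Y)$ for $X\subseteq Y$. It varies continuously with the endpoints of the segments making up the subset and ignores single points; in other words, it is continuous for the distance $\lambda(X\triangle Y)$. Finite non-atomic measures, which we simply call \emph{measures}, are examples. A \emph{connected allocation} partitions the tangle into connected, possibly empty, shares $T_1,\dots,T_n$. It is \emph{envy-free}, or EF, if $\nu_i(T_i)\ge\nu_i(T_j)$ for all $i,j$. A tangle \emph{guarantees EF for $n$ agents} if a connected EF allocation exists for all monotone continuous $\nu_1,\dots,\nu_n$.

Six tangles are \emph{stringable}: the interval, circle, lollipop, figure 8, handcuffs and $\Theta$. The main theorem of \cite{IZ} separates them from all the rest.\footnote{Definitions and numbered statements from \cite{IZ} are taken from its arXiv version.}

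\begin{theorem}[{\cite[Proposition 2.5 and Theorem 2.6]{IZ}}]\label{IZThm}
A stringable tangle guarantees EF for every number of agents. For any other tangle there is a greatest such number, its \emph{agent bound}.
\end{theorem}

The upper estimate in \cite{IZ} is the \emph{generalized gap threshold} of the tangle, the least size of a certain kind of cutset (see Section \ref{Conj}). The \emph{Generalized Gap Threshold Conjecture} \cite[Conjecture 5.6]{IZ} asserts that a tangle guarantees EF for $n$ agents exactly when $n$ is at most this threshold. That paper proves the conjecture for two agents, and gives a moving knife procedure for three agents on the non-stringable lips tangle. This leaves a basic question.

\medskip
\noindent $[\spadesuit]$ \emph{How large can the agent bound be, and do cutsets determine it?}
\medskip

\noindent Our first answer replaces the bound of Theorem \ref{IZThm} by a constant.

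\begin{theorem}[Uniform Boundedness Theorem]\label{Main}\
\begin{enumerate}
\item[(a)] For each $n\ge6$, every non-stringable tangle fails to guarantee EF for $n$ agents, even when the agents share a common measure.
\item[(b)] The tangle $K_{3,3}$ has a connected EF allocation for any five agents who share a common measure.
\item[(c)] The tangle $K_4$ guarantees EF for four agents with arbitrary monotone continuous valuations.
\end{enumerate}
\end{theorem}

\noindent So for common measures the optimal uniform bound is exactly five. For arbitrary monotone continuous valuations it is four or five, and we do not decide which. Our second answer settles the conjecture.

\begin{theorem}\label{ConjThm}
For each $n\ge3$ there is a tangle with generalized gap threshold at least $n$ that does not guarantee EF for $n$ agents. For $n=3$ one may take $K_5$.
\end{theorem}

Call a tangle \emph{subcubic} if no point has degree above three, and call an edge a \emph{bridge} if deleting it disconnects the tangle. For subcubic tangles we solve the three-agent problem completely.

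\begin{theorem}\label{ThreeThm}
A subcubic tangle guarantees EF for three agents if and only if it has at most one bridge.
\end{theorem}

We know of no earlier non-stringable tangle shown to guarantee EF for four agents. Most work since \cite{IZ} has concerned the discrete problem of Bil\`o et al.\ \cite{Bilo}, in which the vertices of a graph are shared out up to one item of envy. Igarashi \cite{Igarashi} solved that problem on paths for every number of agents. Chen and Zwicker \cite{CZ} developed cutsets for it, and found an eight-vertex graph with no cutset that fails for three agents. Bousquet, Connor, Totschnig and Zeitoun \cite{BCTZ} found non-traceable graphs that work for any number of agents with a common valuation. These results concern individual graphs and do not decide $[\spadesuit]$. Nor do those of \cite{BS,YS} on graphical cakes, where shares may overlap at vertices.

Our negative results connect envy-freeness with a topic from continuum theory. A space is \emph{$n$-arc connected} if any $n$ of its points lie on an arc. Espinoza, Gartside and Mamatelashvili \cite{EGM} proved that just six finite graphs are $7$-arc connected, and their six are the stringable tangles. Gartside, Mamatelashvili and Pitz \cite{GMP} then classified the $n$-arc connected graphs for all $n$. In Section \ref{Arcs} we show that a tangle guaranteeing EF for $n$ agents is $(n+1)$-arc connected, which gives Theorem \ref{Main}(a). Section \ref{Conj} disproves the conjecture.

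Section \ref{Parity} sets up the tool for our positive results. The use of homology to find connected partitions goes back to Lov\'asz \cite{Lovasz}, and our chain complex is modeled on the \'Swi\k{a}tkowski complex for configuration spaces of graphs \cite{Sw,ADK}. We apply it to three agents in Section \ref{Three}, and finish the proof of Theorem \ref{Main} in Section \ref{FourFive}. Section \ref{Graphs} transfers the uniform bound to graphs, and Section \ref{Conclusions} lists what remains open.

\section{Arcs and the uniform bound}\label{Arcs}

Theorem \ref{Main}(a) follows from Lemmas \ref{ArcLemma} and \ref{Seven} below, since a set of points lying on no arc keeps that property when more points are added. With a common measure, an allocation is EF exactly when all shares have the same mass.

\begin{lemma}[Arc Lemma]\label{ArcLemma}
Let $n\ge2$, and suppose that the distinct nonsingular points $p_0,\dots,p_n$ of a tangle $\T$ lie on no common arc. Choose disjoint open intervals $I_j\ni p_j$ of nonsingular points, and a measure that gives mass $n$ to each $I_j$ and none to the rest of $\T$. Then in every connected allocation to $n$ agents, some two shares differ in mass by at least $1/n$.
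\end{lemma}

\begin{proof}
Suppose that some allocation has all differences below $1/n$. The average mass is $n+1$, so each share has mass strictly between $n$ and $n+1+1/n$. In particular, no share lies inside a single $I_j$. A share containing a point of $I_j$ must therefore contain the whole segment from that point to one end of $I_j$. Hence either $I_j$ lies in one share, or some point $z_j\in I_j$ splits it into two intervals belonging to different shares. In the first case let $z_j=p_j$.

Form a multigraph $M$ whose vertices are the $n$ shares. It has one edge for each $j$, which is a loop at the owner of $I_j$ in the first case and joins the two owners in the second. If a nonempty proper set $S$ of shares spans $e(S)$ edges, then
\[
n\,e(S)<|S|\,(n+1+1/n)<n\,(|S|+1),
\]
so $e(S)\le|S|$. As $M$ has $n+1$ edges, it follows that $M$ is connected and that every vertex meets at least two edges. The degrees sum to $2n+2$, so they all equal two, apart from one vertex of degree four or two of degree three. Start an Euler trail at a vertex of largest degree, and write it as
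\[
A_0,\ j_0,\ A_1,\ j_1,\ \dots,\ A_n,\ j_n,\ A_{n+1}.
\]
Each share occurs exactly once among $A_1,\dots,A_n$. In particular only $j_0$ and $j_n$ can be loops.

For $1\le i\le n$, the set $A_i\cup\{z_{j_{i-1}},z_{j_i}\}$ is connected. Connected subsets of a tangle are arcwise connected, so this set contains an arc $\alpha_i$ from $z_{j_{i-1}}$ to $z_{j_i}$. The interior of $\alpha_i$ lies in $A_i$, so these interiors are disjoint. Moreover no $z_j$ is interior to any $\alpha_i$. If $j$ is not a loop, this is because the two sides of $z_j$ belong to different shares. If $j$ is a loop, then $z_j$ lies in $A_1$ and is an end of $\alpha_1$, or lies in $A_n$ and is an end of $\alpha_n$.

Thus $\alpha_1\cup\dots\cup\alpha_n$ is an arc through every $z_j$. A homeomorphism of $\T$ supported on the intervals $I_j$ takes each $z_j$ to $p_j$, a contradiction.
\end{proof}

To find points that lie on no arc, we count the ends such an arc would need. Mark one point in each of several edges. A marked point divides its edge into two \emph{halves}. Let $k_v$ be the number of halves that end at the vertex $v$.

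\begin{lemma}\label{Ends}
If an arc contains all the marked points, then
\[
\sum_v\max(k_v-2,0)+\#\{\text{degree one vertices on marked edges}\}\le2 .
\]
\end{lemma}

\begin{proof}
Call a half \emph{used} if the arc contains its closure. Walking from the marked point along an unused half, we come to an end of the arc before reaching the vertex. A used half that leads to a vertex of degree one also leads to an end of the arc. The ends found in these ways are all distinct, and at most two halves are used at any vertex.
\end{proof}

The next lemma is the theorem of \cite{EGM}. We include a proof because it is short.

\begin{lemma}\label{Seven}
Every non-stringable tangle contains at most seven nonsingular points that lie on no common arc.
\end{lemma}

\begin{proof}
Suppose first that there are at least three vertices of degree three or more. The vertices of this kind induce a connected subgraph, so three of them form a path. Mark the two edges of that path, and at most five more, so that $k_v\ge3$ at all three vertices. Lemma \ref{Ends} then applies.

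Now suppose there are at most two such vertices. Give a vertex of degree $d\ge3$ a total of $d-2$ tokens, and give each vertex of degree one a single token. A tangle with at most two tokens has no vertices, or two vertices with degrees in $\{1,3\}$, or a single vertex of degree four. All such tangles are stringable \cite[Claim 3.2]{IZ}. So we may select three tokens. Mark the edge at each selected vertex of degree one. At any other vertex with $k\ge1$ selected tokens, mark edges so as to obtain $k+2$ halves. This marks at most $3+2+2=7$ edges, and Lemma \ref{Ends} applies again.
\end{proof}

The two lemmas also restrict the smaller values of $n$. Five halves at one vertex violate Lemma \ref{Ends}, so:

\begin{corollary}\label{DegFive}
A tangle with a point of degree at least five fails to guarantee EF for every $n\ge4$.
\end{corollary}

\section{The generalized gap threshold conjecture}\label{Conj}

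We recall the definition from \cite[Section 5]{IZ}. A \emph{generalized gap $\ge2$ cutset of cardinality $t$} consists of $t$ disjoint \emph{members}, whose deletion leaves at least $t+2$ components. Each member meets the closure of each component in at most one point, called a \emph{contact point}. A member of type I is a single point. A member of type II is a connected union of vertices and closed edges that has contact with exactly three components, at three distinct points. The \emph{generalized gap threshold} is the least cardinality of such a cutset.

\begin{lemma}\label{Threshold}
Let $t\ge1$ and let $G$ be a simple graph of girth greater than $t$. Suppose that $G$ is $(3t+1)$-connected, or that $G=K_5$ and $t=2$. Then the generalized gap threshold of $G$ exceeds $t$.
\end{lemma}

\begin{proof}
Consider a cutset with $s\le t$ members, and suppose that $X$ is a member of type II. Its three contact points separate its other vertices from the vertices outside $X$. Since $G$ is $4$-connected, $X$ contains either exactly three vertices or all of them. In the latter case, each edge outside $X$ must contain a deleted point, as it would otherwise be a component with two contact points. Each such edge then supplies two components in contact with $X$, and the total cannot be three. So every type II member has exactly three vertices.

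If $G$ is $(3t+1)$-connected, the cutset removes at most $3t$ vertices and isolated points of edges in all. The surviving vertices thus lie in one component, and each vertex of $X$ is joined to that component by an intact edge. If $G=K_5$, any second member is a single point, so one of the two vertices outside $X$ survives and is joined to $X$ by three intact edges. Either way some component has three contact points with $X$, which is not allowed.

So all $s$ members are points; say that $j$ of them are vertices. These span no cycle, so deleting them leaves one component containing the other vertices, together with at most $\max(j-1,0)$ isolated edges. Each of the other $s-j$ points adds at most one component. That makes at most $s+1$ components, a contradiction.
\end{proof}

\begin{proposition}\label{KFive}
The tangle $K_5$ does not guarantee EF for three agents, even with a common monotone continuous valuation.
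\end{proposition}

\begin{proof}
Let $\mathrm{St}(v)$ be the union of the four closed edges at $v$, and put
\[
\nu(X)=\min_v\ \lambda\bigl(X\setminus \mathrm{St}(v)\bigr).
\]
This valuation is monotone and continuous. In any connected allocation to three agents, some share contains at most one of the five vertices. That share lies in a star, so it has value zero. If the allocation is EF, then all three shares have value zero, and three stars cover $K_5$ up to a set of length zero. But three stars miss an edge joining two other vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ConjThm}]
For $n=3$, combine Lemma \ref{Threshold} with Proposition \ref{KFive}. Let $n\ge4$ and $t=n-1$. There are graphs with arbitrarily large girth and average degree (Erd\H{o}s \cite{Erdos}), and a graph of average degree at least $4k$ has a $k$-connected subgraph (Mader \cite{Mader}). So there is a $(3t+1)$-connected graph of girth greater than $t$. Its threshold is at least $n$ by Lemma \ref{Threshold}, and it fails to guarantee EF for $n$ agents by Corollary \ref{DegFive}.
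\end{proof}

\section{A parity criterion for envy-freeness}\label{Parity}

Throughout this section $\T$ is subcubic and is not the circle. All coefficients lie in $\F$.

A \emph{leg} is an end of an edge. Each vertex $v$ of degree three can be put in one of five \emph{states}:
\begin{itemize}
\item $1$, in which all three legs are attached to each other;
\item $h_i$, for $i=1,2,3$, in which leg $i$ is detached and the other two remain attached;
\item $\omega$, in which all three legs are detached.
\end{itemize}
These states form a basis for a commutative algebra with unit $1$ and
\[
h_i^2=0,\qquad h_ih_j=\omega\quad(i\ne j),\qquad h_i\omega=0 .
\]
For a leg at a vertex of degree one we set $h=0$. Put $\sigma_v=h_1+h_2+h_3$. The calculations below all rest on one identity:
\begin{equation}\label{kill}
\sigma_v\,h_i=0\qquad\text{for each leg $i$ at $v$.}
\end{equation}

For each edge $a$, take symbols $x_a^{(k)}$, $k\ge0$, with $x_a^{(0)}=1$ and $x_a^{(1)}=x_a$. They multiply as divided powers: $x_a^{(j)}x_a^{(k)}=\binom{j+k}{j}x_a^{(j+k)}$. If $X$ is a sum of distinct $x_a$, then $X^{(k)}$ denotes the sum of all products $\prod x_a^{(k_a)}$ in those variables with $\sum k_a=k$. Let $C(\T)$ be the tensor product of the algebras of all vertices and edges. It has a basis of \emph{monomials}
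\[
s\prod_a x_a^{(k_a)},
\]
where $s$, a \emph{state of $\T$}, selects a state at every vertex of degree three. The \emph{weight} of the monomial is $\sum k_a$. Let $y_a$ be the derivation that sends $x_a^{(k)}$ to $x_a^{(k-1)}$ for $k\ge1$ and kills the other generators. Writing $a',a''$ for the two legs of $a$, define
\[
\partial=\sum_a\,(h_{a'}+h_{a''})\,y_a .
\]
Then $\partial$ is a derivation, it commutes with each $y_a$, and $\partial^2=0$. If $X$ is the sum of all the edge variables, then
\begin{equation}\label{dX}
\partial X^{(k)}=\sigma X^{(k-1)},\qquad\text{where }\sigma=\sum_v\sigma_v .
\end{equation}

A monomial describes a family of ways to cut up $\T$: detach legs as $s$ prescribes, and then cut each edge $a$ at $k_a$ interior points. We call the resulting components \emph{pieces}. The positions of the cuts range over a product of simplices, whose dimension is the weight. On a facet of this polytope one of two things happens.
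\begin{itemize}
\item A cut meets another cut, or a vertex of degree one, or the end of a leg that is already detached. Then a piece shrinks to a point, and the facet contributes nothing to $\partial$.
\item A cut reaches a vertex along an attached leg $i$. This detaches the leg, multiplying the state by $h_i$, and gives the corresponding term of $\partial$. The homotopy types of the pieces do not change.
\end{itemize}
Call a monomial an \emph{$n$-division} if it has exactly $n$ pieces and all are trees. By the last remark, if we keep only the $n$-divisions in a cycle of $C(\T)$, we still have a cycle.

\begin{definition}
A cycle $Z\in C(\T)$ of weight $n-1$ is \emph{odd} if, for some edge $a$, it contains an odd number of monomials $s\,x_a^{(n-1)}$ in which the state $s$ turns $\T$ into a single tree. We call $a$ the \emph{test edge}.
\end{definition}

\begin{lemma}[Parity Lemma]\label{ParityLemma}
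If $C(\T)$ has an odd cycle of weight $n-1$, then $\T$ guarantees EF for $n$ agents.
\end{lemma}

\begin{proof}
The monomials counted in the definition are $n$-divisions, so we may assume that the odd cycle $Z$ consists of $n$-divisions. Glue the polytopes of all $n$-divisions along their faces as described above, and collapse to a single point $\infty$ all positions at which some piece has length zero. The result is a finite cell complex $K$ whose mod $2$ boundary operator, relative to $\infty$, is $\partial$. Over $U=K\setminus\{\infty\}$ the pieces form an $n$-sheeted covering. The real functions on the pieces that sum to zero thus form a vector bundle of rank $n-1$ over $U$.

We use the standard properties of the mod $2$ Euler class. A section with compact zero set has a class in $H^{n-1}_c(U;\F)=H^{n-1}(K,\infty;\F)$. The class is unchanged by a homotopy whose zeros stay in a compact set, and it vanishes if the section has no zeros. If the zeros on the support of $Z$ are transverse and interior to its cells, then the value of the class on $Z$ is their number mod $2$.

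A \emph{demand} $q$ is a probability distribution on the pieces that depends continuously on the cuts, on each closed polytope and compatibly with the gluing, and that gives probability zero to pieces of length zero. The section $q-1/n$ then has compact zero set in $U$. Convex combinations of demands are demands, so all demands have the same Euler class.

We evaluate this class on $Z$ using the demand $q(P)=\lambda(P\cap a)$, where $a$ is the test edge. At a zero, each piece contains exactly $1/n$ of $a$. On the support of $Z$ this forces the cell to be of the form $s\,x_a^{(n-1)}$, with the $n$ segments of $a$ lying in the $n$ different pieces. That happens exactly when $s$ turns $\T$ into a tree. Each such cell has one zero, which is transverse. So the class is nonzero, and \emph{every} demand equals the uniform distribution somewhere in $U$.

Now fix valuations $\nu_1,\dots,\nu_n$ and $\delta>0$. Let $q_i(P)$ be proportional to
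\[
\lambda(P)\cdot\max\Bigl\{0,\ \delta+\nu_i(P)-\max_Q\nu_i(Q)\Bigr\},
\]
where $Q$ ranges over the pieces. Pieces of length zero have value zero, so some best piece has positive length. Hence $q_i$ is well defined, and it is a demand. Following Gale \cite{Gale}, consider the average of the $q_i$. At a point where it is uniform, the matrix $(q_i(P))$ is doubly stochastic. Birkhoff's theorem then assigns the pieces to the agents so that no envy exceeds $\delta$. Let $\delta\to0$, and pass to a subsequence on which the polytope and the assignment are fixed and the cuts converge. In the limit there is no envy.

It remains to turn the limiting pieces into a partition. Give each piece its open segments, together with the vertices at which it has attached legs in the state $s$ of that polytope. These sets are disjoint and connected, and they omit only finitely many points. Add each omitted point to a set in whose closure it lies. This affects neither connectedness nor values.
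\end{proof}

\section{Subcubic tangles and three agents}\label{Three}

We construct odd cycles of weight two by adding one edge at a time. The main step is as follows.

\begin{lemma}[Ear Lemma]\label{Ear}
Let $\T'$ be a subcubic tangle, other than the circle, with at most one bridge. Let $v,w$ be distinct nonsingular points of $\T'$, neither on a bridge, and form $\T$ by adding an edge $e$ from $v$ to $w$. If $C(\T')$ has an odd cycle of weight two, then so does $C(\T)$.
\end{lemma}

Let $\T''$ be the space obtained by cutting $\T'$ at $v$ and at $w$. It has four \emph{new leaves}. It may be disconnected, but $C(\T'')$ is defined just as before. The Ear Lemma depends on the following fact, whose proof we give afterwards.

\begin{lemma}[Shrinking Lemma]\label{Shrink}
Any state that divides $\T''$ into three trees is a boundary in $C(\T'')$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Ear}]
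Let $Z'$ be the given cycle; we may assume it consists of $3$-divisions. Say that $v$ lies on the edge $a$ of $\T'$ and $w$ on the edge $b$, where $a=b$ is allowed. For $Y\in C(\T')$, define $\widetilde Y\in C(\T)$ by replacing each edge variable with the sum of the variables of the edges into which that edge is now subdivided. Let $h_v,h_w$ be the generators for the two legs of $e$, and put $p_v=\sigma_v+h_v$ and $p_w=\sigma_w+h_w$. Thus $p_v$ is the sum of the generators for the other two legs at $v$. We have $h_vp_v=h_wp_w=p_w^2=0$ and
\[
\partial\widetilde Y=\widetilde{\partial Y}+p_v\,\widetilde{y_aY}+p_w\,\widetilde{y_bY}.
\]
The chain $W=y_bZ'$ is a cycle, and $\zeta=y_ay_bZ'$ has weight zero. Therefore
\begin{align*}
\partial\bigl(h_v\widetilde{Z'}\bigr)&=h_vp_w\widetilde W,\\
\partial\bigl(x_e\,p_w\widetilde W\bigr)&=h_vp_w\widetilde W+x_e\,p_vp_w\,\zeta,\\
\partial\bigl(x_e^{(2)}(p_v+\sigma_w)\,\zeta\bigr)&=x_e\,(p_vh_w+h_v\sigma_w)\,\zeta .
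\end{align*}
Let $Z_1$ be the sum of the three chains on the left. Since $p_vp_w+p_vh_w+h_v\sigma_w=\sigma_v\sigma_w$, we get $\partial Z_1=x_e\sigma_v\sigma_w\zeta$.

The chain $\zeta$ is the sum of the states $s$ for which $Z'$ contains $s\,x_ax_b$, or contains $s\,x_a^{(2)}$ if $a=b$. Placing these two cuts at $v$ and $w$, we see that each such $s$ divides $\T''$ into three trees. By the Shrinking Lemma, $\zeta=\partial\eta$ for some $\eta\in C(\T'')$ of weight one. By \eqref{kill}, multiplication by $x_e\sigma_v\sigma_w$ is a chain map from $C(\T'')$ to $C(\T)$. So
\[
Z=Z_1+x_e\sigma_v\sigma_w\,\eta
\]
is a cycle of weight two.

Its terms that do not involve the edge variable of $e$ are those of $h_v\widetilde{Z'}$. A state $s$ turns $\T'$ into a tree exactly when $h_vs$ turns $\T$ into a tree. Hence $Z$ is odd, with test edge any edge of $\T$ contained in the test edge of $Z'$.
\end{proof}

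\begin{proof}[Proof of Lemma \ref{Shrink}]
Let $s$ divide $\T''$ into three trees. Each tree is a union of whole edges.

\smallskip\noindent\underline{Handing over an edge.} Suppose that the leg $c'$ of an edge $c$ is detached at a vertex $u$ of degree three, and let $d$ be a leg of another edge at $u$. We can write $s=h_{c'}s_0$, where $c'$ is attached to $d$ in $s_0$. Then
\[
\partial(x_c\,s_0)=s+h_{c''}s_0 .
\]
If $c$ is an entire tree of $s$, the last term is zero and $s$ is a boundary. Otherwise $c$ is a pendant edge of its tree, and the last term is the state in which $c$ has been removed from there and hung from $d$ instead. This state is homologous to $s$ and again has three trees. We say that $c$ has been \emph{handed over to} $d$.

\smallskip\noindent\underline{Retracting a branch.} The \emph{anchors} are the four new leaves and the bridge of $\T'$, if there is one. Suppose that a vertex $u$ is in state $h_d$, so that some tree passes through $u$ along the other two legs. The two parts of that tree on either side of $u$ are its \emph{branches} at $u$. We claim:

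\smallskip
$(*)$ \emph{If a branch $B$ at $u$ contains neither an anchor nor the leg $d$, then by handing over edges of $B$ only, we can bring $u$ into the state $\omega$.}
\smallskip

We use induction on the number of edges of $B$. Let $c$ be the edge of $B$ at $u$. It is not the bridge, so it lies on a simple closed curve in $\T'$. Follow this curve from $u$ along $c$. It returns to $u$ along a leg outside $B$, and it cannot leave $B$ at $v$ or $w$, because $B$ contains no new leaf. So at some vertex $u'\ne u$, a leg of $B$ meets a leg $d'$ that is not in $B$.

If a leg of $B$ is detached at $u'$, hand its edge over to $d'$. If not, then $u'$ is in state $h_{d'}$ and $B$ passes through it. The branch at $u'$ that leads away from $u$ is smaller than $B$, so by induction we can bring $u'$ into the state $\omega$. Now hand over to $d'$ the edge along which $B$ arrives at $u'$ from $u$.

In both cases the branch at $u$ has lost an edge and gained none. If the edge just handed over was $c$, then $u$ is in state $\omega$. Otherwise we apply the induction hypothesis to the smaller branch. This proves $(*)$.

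\smallskip\noindent\underline{Shrinking a tree.} There are at most five anchors, so one of the three trees, say $A$, contains at most one. We use induction on the number of edges of $A$. Since neither $v$ nor $w$ lies on a bridge, each component of $\T''$ contains at least two new leaves. So $A$ does not contain all the edges of its component, and at some vertex $u$ a leg of $A$ meets a leg $d$ of another tree.

If a leg of $A$ is detached at $u$, hand its edge over to $d$. If not, then $A$ passes through $u$, and one of its two branches there has no anchor. Apply $(*)$ to that branch, and then hand over to $d$ the first edge of the other branch. Either we find that $s$ is a boundary, or we reach a homologous state in which $A$ has been replaced by a tree on a proper subset of its edges. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThreeThm}]
Suppose that $\T$ has at most one bridge. The circle is covered by Theorem \ref{IZThm}. For the interval, lollipop, handcuffs and $\Theta$, detach one leg at each vertex of degree three so as to leave a tree, and call this state $s$. By \eqref{kill} and \eqref{dX}, $s\,X^{(2)}$ is a cycle, and it is clearly odd.

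Every other $\T$ arises from one of these four by repeated use of the operation in Lemma \ref{Ear}. Indeed, a connected bridgeless multigraph has an ear decomposition starting from any given cycle. In a subcubic tangle each ear must join two distinct points that are nonsingular when it is added. If $\T$ has no bridge, the initial cycle and the first ear form a $\Theta$. If $\T$ has one bridge, each of its sides is a point or is bridgeless. We then start from the bridge together with a cycle through its end on each side that is not a point. So $C(\T)$ has an odd cycle of weight two, and the Parity Lemma applies.

Conversely, suppose that $e$ and $f$ are distinct bridges. Let $u$ be the end of $e$ on the side containing $f$; it has degree three. Mark a point on $f$ and on each edge at $u$, for at most four points in all. Suppose an arc contains them. It has one end at or beyond the mark on $e$, and another at or beyond the mark on $f$, as seen from $u$. One of the three halves at $u$ is unused. This half is not part of $e$ or $f$, since the arc runs from one of those marks to the other. As in Lemma \ref{Ends} it contains a third end of the arc, which is impossible. By the Arc Lemma, $\T$ does not guarantee EF for three agents.
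\end{proof}

\section{Four agents on $K_4$ and five on $K_{3,3}$}\label{FourFive}

\begin{proof}[Proof of Theorem \ref{Main}(c)]
Name the vertices $t,u,v,w$, and let $e=vw$, $a=vt$, $b=wu$. Let $h_t$, $h_u$, $h_v$ be the generators for the leg of $a$ at $t$, the leg of $b$ at $u$, and the leg of $e$ at $v$. Put
\[
\varphi_0=h_th_uh_v,\qquad
\varphi_1=h_th_u\sigma_w\,x_e,\qquad
\varphi_2=h_u\sigma_v\sigma_w\,x_ex_a,\qquad
\varphi_3=\sigma_t\sigma_v\sigma_w\,x_ex_ax_b .
\]
Using \eqref{kill}, we find
\[
\sigma\varphi_0=h_th_uh_v\sigma_w=\partial\varphi_1,\qquad
\sigma\varphi_1=h_th_u\sigma_v\sigma_w\,x_e=\partial\varphi_2,\qquad
\sigma\varphi_2=h_u\sigma_t\sigma_v\sigma_w\,x_ex_a=\partial\varphi_3 .
\]
So by \eqref{dX},
\[
Z=X^{(3)}\varphi_0+X^{(2)}\varphi_1+X\varphi_2+\varphi_3
\]
is a cycle of weight three. Take $tu$ as the test edge. The coefficient of $x_{tu}^{(3)}$ in $Z$ is the single state $\varphi_0$. This state turns $K_4$ into the path $v,u,t,w$ with the three edges $a,b,e$ hanging from it, which is a tree. Thus $Z$ is odd, and the Parity Lemma applies.
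\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(b)]
We show, by induction on $n\le5$, that for every measure $\mu$ of total mass $n$ on $K_{3,3}$ there is a partition into $n$ connected shares of mass one. This is trivial for $n=1$. It holds for $n=2$ by the two-agent theorem \cite[Theorem 6.5]{IZ}, because $K_{3,3}$ is $2$-connected, and for $n=3$ by Theorem \ref{ThreeThm}. So let $n$ be $4$ or $5$.

Suppose first that some edge has mass greater than one. Choose a closed interval $I$ of mass one inside it. Collapse $I$ to a point, discard its mass, and divide the resulting copy of $K_{3,3}$ into $n-1$ shares of mass one. When $I$ is restored, the share $A$ containing it has mass two. If $A\setminus I$ is connected, make $I$ a share by itself. Otherwise $A\setminus I$ has two components, one at each end of $I$, with masses $p$ and $1-p$. Then cut $I$ so as to give them $1-p$ and $p$ more, respectively.

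We may therefore assume that every edge has mass at most one. It suffices to partition the six vertices into $n$ classes, each inducing a connected subgraph, so that
\begin{equation}\label{Hall}
\text{the edges spanned by any $k$ classes have total mass at most $k$.}
\end{equation}
For then, by the fractional form of Hall's theorem, the mass of each edge can be divided between the classes of its two ends so that each class receives at most one, and hence exactly one. Cutting the edges accordingly gives the shares.

Arrange the edge masses in a $3\times3$ matrix $(m_{ij})$, whose rows and columns are the vertices. Call a vertex \emph{light} if its row or column sums to less than one. The $4$-cycles are the $2\times2$ blocks; call a block \emph{heavy} if its mass exceeds three. Two distinct blocks share either one entry or two. The classes we use are single vertices and adjacent pairs. Condition \eqref{Hall} is automatic when the $k$ classes span at most $k$ edges, and we check only the other cases.

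\medskip\noindent\underline{Case 1}: $n=4$. We take a row $i$ and a column $j$ as single classes, and pair up the other vertices by a perfect matching of the block $B_{ij}$ that avoids them. Condition \eqref{Hall} requires that
\begin{enumerate}
\item[(i)] neither $i$ nor $j$ is light;
\item[(ii)] $B_{ij}$ has mass at most two;
\item[(iii)] neither matching edge is disjoint from a heavy block.
\end{enumerate}
Choose a row $i$ with sum $r\ge1$. Let $d_j$ be the mass of column $j$ outside row $i$, and let $J\neq\emptyset$ be the set of columns that are not light. Then
\[
\sum_{j\in J}d_j\ \ge\ 4-r-(3-|J|)\ \ge\ |J|\,(2-r),
\]
where the second inequality amounts to $(|J|-1)(r-1)\ge0$. So $d_j\ge2-r$ for some $j\in J$. The block $B_{ij}$ has mass $4-r-d_j\le2$, which gives (i) and (ii). Two heavy blocks would together have mass greater than $6-2=4$, so there is at most one. It is disjoint from just one edge, and one of the two perfect matchings of $B_{ij}$ avoids that edge. This gives (iii).

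\medskip\noindent\underline{Case 2}: $n=5$. We take the two ends of an edge $e$ as one class, and the other vertices as single classes. Condition \eqref{Hall} requires that $e$ be incident with every light vertex and lie in no heavy block.

Two light rows would make the total mass less than $1+1+3$. So there is at most one light row, and likewise at most one light column. If there is a light vertex, choose $e$ incident with all of them. Any block containing $e$ has two of its edges at a light vertex, so its mass is less than three.

Suppose no vertex is light. Two heavy blocks sharing one entry would have total mass greater than five. Two sharing two entries would lie in two rows, or in two columns, of total mass greater than four, and the third would be light. So there is at most one heavy block, and we choose $e$ outside it.
\end{proof}

\section{Negative transfer to graphs}\label{Graphs}

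In the discrete problem the vertices of a graph are allocated, and each share must induce a connected subgraph. An allocation is EF$k$ if any envy disappears when some $k$ or fewer vertices are removed from the envied share. The notion EF$k_{\mathrm{outer}}$ of \cite{Bilo,IZ} is stronger. Theorem 9.1 of \cite{IZ} says that sufficiently fine subdivisions of a non-stringable tangle fail to guarantee EF$k_{\mathrm{outer}}$ once the number of agents exceeds a bound depending on the tangle. That bound can now be taken to be five.

\begin{corollary}\label{GraphCor}
Let $\T$ be non-stringable, let $n\ge6$ and $k\ge1$, and put $N=kn^2+1$. Let $G$ be any graph obtained from $\T$ by placing at least $(n+1)N$ subdivision vertices on each edge. Then there is a common additive valuation for which $G$ has no contiguous EF$k$ allocation to $n$ agents.
\end{corollary}

\begin{proof}
By Lemma \ref{Seven}, we can choose intervals $I_0,\dots,I_n$ and a measure as in the Arc Lemma. Divide each $I_j$ into $N$ subintervals of mass $n/N$. Draw $G$ on $\T$ with exactly one vertex inside each subinterval, and no other vertices in the $I_j$. Give these vertices value $n/N$, and give all others value zero.

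A contiguous allocation of $G$ yields a connected allocation of $\T$ with the same values: cut each edge of $G$ that joins two different shares at a point not interior to a subinterval. If the allocation were EF$k$, all shares would differ by at most $kn/N<1/n$. This contradicts the Arc Lemma.
\end{proof}

\section{Conclusions: what determines the agent bound}\label{Conclusions}

We can now answer $[\spadesuit]$. The agent bound is never more than five, however well connected the tangle may be, and the generalized gap threshold does not determine it for any $n\ge3$. In particular, for every $n\ge6$ the tangles that guarantee EF for $n$ agents are exactly the six stringable ones.

The natural replacement for the threshold is $(n+1)$-arc connectedness, which is necessary by the Arc Lemma. It is also sufficient for $n\ge6$, and for $n=3$ on subcubic tangles, by the proof of Theorem \ref{ThreeThm}. It is not sufficient in general: $K_5$ is $4$-arc connected by the classification in \cite{GMP}, yet it fails for three agents. The valuation in Proposition \ref{KFive} is not additive, and we do not know whether the arc condition suffices for measures.

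Two further questions remain. The first is to extend the three-agent classification to tangles with points of higher degree. The second is whether any non-stringable tangle guarantees EF for five agents with arbitrary monotone continuous valuations; our proof for $K_{3,3}$ needs a common measure. By the Arc Lemma and the description of $6$-arc connected graphs in \cite{GMP}, such a tangle would have to be cubic and $3$-connected, with no six edges whose deletion leaves four components.

\end{document}
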